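\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rig}{\operatorname{Rig}}
\newcommand{\bRig}{\underline{\operatorname{Rig}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ot}{\otimes}

\begin{document}

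\title{Limits of low-rank plus sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the rigidity of a matrix with its border rigidity, using the description of non-rigid matrices by cones over determinantal varieties developed in \cite{GHIL}. We (i) find all $m,n,r,s$ for which the set of $m\times n$ matrices that are the sum of a matrix of rank at most $r$ and a matrix with at most $s$ nonzero entries is closed, proving a conjecture of Tanner, Thompson and Vary, (ii) compute exactly the largest $r$-rigidity of a matrix of $r$-border rigidity at most $b$ when $b\le r$, and (iii) for square matrices, determine this quantity for every $b$ up to an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Suppose a matrix can be approximated arbitrarily well by sums of a rank $r$ matrix and a matrix with $s$ nonzero entries. Must it be such a sum itself?

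The \emph{$r$-rigidity} $\Rig_r(A)$ of an $m\times n$ matrix $A$, introduced by Valiant \cite{Val}, is the least number of entries of $A$ that one has to change to reach a matrix of rank at most $r$. It never exceeds $(m-r)(n-r)$, and $A$ is \emph{maximally $r$-rigid} when equality holds. Put
\[
\cR^0[r,s]=\{A\in\Mat_{m\times n}\mid \Rig_r(A)\le s\},
\]
and let $\cR[r,s]$ be its closure. The \emph{$r$-border rigidity} $\bRig_r(A)$ is the least $s$ with $A\in\cR[r,s]$. Kumar, Lokam, Patankar and Sarma \cite{KLPS} found matrices for which the two numbers differ. This leaves two questions.

\begin{problem}\label{mainproblem}
For which $m,n,r,s$ is $\cR^0[r,s]$ closed? How large can the rigidity of a matrix of given border rigidity be?
\end{problem}

The set $\cR^0[r,s]$ is closed when $r=0$, when $s=0$, and when it is the whole space. Tanner, Thompson and Vary predicted that for real square matrices there are no other cases.

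\begin{conjecture}[{\cite[Conj.~2.1]{TTV}}]\label{ttvconj}
The set of real $n\times n$ matrices of $r$-rigidity at most $s$ is not closed whenever $1\le r\le n-2$ and $1\le s\le (n-r)^2-1$.
\end{conjecture}

This article proves the conjecture and gives sharp answers to the second question.

\subsection{Why take limits?}
In robust principal component analysis \cite{CLMW,CSPW} one approximates a data matrix $M$ by a low-rank matrix plus a sparse one. The basic formulation is
\begin{equation}\label{rpca}
\text{minimize }\ \|M-L-E\|\quad\text{subject to } \rank L\le r,\ \ E \text{ has at most $s$ nonzero entries}.
\end{equation}
A minimizer exists for every $M$ exactly when $\cR^0[r,s]$ is closed. So Conjecture \ref{ttvconj} asserts that \eqref{rpca} is ill-posed for every nontrivial choice of parameters.

In complexity theory one would like to prove $\Rig_r(A)>s$ by exhibiting a polynomial that vanishes on $\cR^0[r,s]$ and not at $A$. This is the approach of \cite{KLPS} and of Gesmundo, Hauenstein, Ikenmeyer and Landsberg \cite{GHIL}. Such a polynomial exists exactly when $\bRig_r(A)>s$. The second question in Problem \ref{mainproblem} therefore asks how much the approach can lose.

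We fix notation in \S\ref{notation}, recall earlier work in \S\ref{previous} and state our results in \S\ref{results}. The limits we need are constructed in \S\ref{formulation}. Upper bounds on rigidity are in \S\ref{uppersect}. In \S\ref{varsect} we study three families of matrices and complete the proofs. The one general tool from algebraic geometry, Proposition \ref{keyprop}, is used in \S\ref{varsect} and proved in \S\ref{geomsect}, which can be read first.

\subsection{Notation and conventions}\label{notation}
Matrices, and the changes made to them, are complex unless we say otherwise. The set $\cR^0[r,s]$ is then constructible, so its Zariski and Euclidean closures agree. Over $\BR$, only real changes are allowed and closures are Euclidean. A real matrix is at least as rigid over $\BR$ as over $\BC$.

Throughout, $0\le r<\min\{m,n\}$ and
\[
k=m-r,\qquad \ell=n-r.
\]
Let $\sigma_r\subset\Mat_{m\times n}$ be the variety of matrices of rank at most $r$. It has dimension $r(m+n-r)=mn-k\ell$. For a set $S$ of positions, $\BC^S$ is the space of matrices supported on $S$. We write $A_{IJ}$ for the submatrix with rows $I$ and columns $J$, and $x_+=\max\{x,0\}$. A statement holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset.

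We identify $u\ot v$ with the matrix $uv^T$ and pair matrices by $\langle Z,X\rangle=\sum Z_{pq}X_{pq}$, so that $\langle u\ot v,X\rangle=u^TXv$. At a smooth point $A$ of a variety $W\subset \Mat_{m\times n}$, the \emph{conormal space} $N^*_AW$ is the annihilator of the tangent space $T_AW$.

The quantity in Problem \ref{mainproblem} is
\[
G(b)=G_{m,n,r}(b)=\max\{\Rig_r(A)\mid \bRig_r(A)\le b\}.
\]

\subsection{Previous work}\label{previous}
The first examples are in \cite{KLPS}. They include bordered blocks of zeros, and a $3\times3$ matrix that is maximally $1$-rigid but lies in $\cR[1,3]$. The widest range of parameters known to us is the following.

\begin{theorem}[\cite{TTV}]\label{ttvthm}
Let $r,s\ge1$. The set of real $n\times n$ matrices of $r$-rigidity at most $s$ is not closed if $n\ge(r+1)(s+2)$, or if $n\ge (r+2)^{3/2}s^{1/2}$ and $s/r$ is a perfect square.
\end{theorem}

When $r$ is a fixed fraction of $n$, Theorem \ref{ttvthm} covers only boundedly many values of $s$, whereas the conjecture concerns on the order of $n^2$ values. The corresponding failure of best low-rank approximation for tensors was studied by de Silva and Lim \cite{dSL}. Qi, Micha\l ek and Lim \cite{QML} showed that over $\BC$, best approximations of this general kind exist for almost every input.

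Our method comes from \cite{GHIL}. There $\cR[r,s]$ is studied as a union of joins of $\sigma_r$ with coordinate subspaces, by means of Terracini's lemma and the tangent cones of $\sigma_r$. It is also remarked there that for $s=1$, points of the tangent cone arise as limits. The three families in \S\ref{varsect} extend the examples of \cite{KLPS} and the block repetition used in \cite{TTV}. What is new is the determination of their rigidity, and the matching upper bounds.

\subsection{Our results}\label{results}
We answer the first question for all formats.

\begin{theorem}\label{closedthm}
Over $\BR$ and over $\BC$, the set $\cR^0[r,s]\subset\Mat_{m\times n}$ fails to be closed if and only if
\begin{equation}\label{range}
1\le r\le\min\{m,n\}-2\qquad\text{and}\qquad 1\le s\le (m-r)(n-r)-1.
\end{equation}
In this range there is an integer matrix that has $r$-rigidity greater than $s$ over $\BC$ and is a limit of real matrices of $r$-rigidity at most $s$ over $\BR$. Moreover, over $\BC$ the set $\cR[r,s]\setminus\cR^0[r,s]$ has dimension $r(m+n-r)+s-1$, one less than that of $\cR[r,s]$.

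In particular, Conjecture \ref{ttvconj} is true.
\end{theorem}

\begin{corollary}\label{rpcacor}
Fix any norm. If \eqref{range} holds, there is an integer matrix $M$ for which \eqref{rpca} has no minimizer, and both $\|L\|$ and $\|E\|$ tend to infinity along every minimizing sequence. If \eqref{range} fails, then \eqref{rpca} has a minimizer for every $M$.
\end{corollary}

For the second question, set
\begin{equation}\label{gdef}
g(b)=k\ell-\max\{(k-i)_+(\ell-j)_+\mid i,j\in\mathbb Z_{\ge0},\ i+j=b\}.
\end{equation}
Note that $g(b)=k\ell$ if and only if $b\ge k+\ell-1$. For square matrices and $b\le 2k$ one has $g(b)=bk-\lfloor b^2/4\rfloor$.

\begin{theorem}\label{exactthm}
For all $b$ we have $G(b)\le g(b)$, and equality holds whenever $b\le r$. In particular, for $n\times n$ matrices and $b\le\min\{r,2(n-r)\}$,
\[
G(b)=b(n-r)-\lfloor b^2/4\rfloor .
\]
\end{theorem}

\begin{corollary}\label{maxcor}
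Every maximally $r$-rigid matrix has $r$-border rigidity at least $k+\ell-1$. If $r\ge k+\ell-1$, this value is attained, and $G(b)=g(b)$ for every $b$.
\end{corollary}

\begin{example}
Take $m=n=3k-1$ and $r=2k-1$. A general matrix with a $k\times k$ block of zeros has $r$-rigidity $k^2$, the largest possible, and $r$-border rigidity $2k-1$. (See Proposition \ref{tcprop}.)
\end{example}

For $b>r$ the growth of $G$ slows down.

\begin{theorem}\label{orderthm}
Let $m=n$, $1\le r<n$ and $b\ge1$, and put $\mu=\min\{b,\sqrt{rb},\,n-r\}$. Then
\[
\tfrac1{22}\,(n-r)\,\mu\ \le\ G(b)\ \le\ 3\,(n-r)\,\mu .
\]
\end{theorem}

For instance, when $r=\lfloor\epsilon n\rfloor$ with $0<\epsilon<1$ fixed, there are matrices of $r$-rigidity at least $(n-r)^2/22$ whose $r$-border rigidity is $O(n/\epsilon)$. Polynomials vanishing on $\cR^0[r,s]$ cannot certify a super-linear lower bound for these matrices.

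Theorems \ref{exactthm} and \ref{orderthm} also hold over $\BR$. The proofs of the upper bounds apply unchanged, and the examples can be chosen rational, with real approximating curves.

\subsection{Future work}
We have not determined $G(b)$ exactly when $b>r$ and $r<k+\ell-1$. The matrices used for Theorems \ref{exactthm} and \ref{orderthm} have rank at most $2r$, so they do not decide whether border rigidity and rigidity remain far apart when the target rank may be multiplied by a large constant. It would also be interesting to know whether, over $\BR$, problem \eqref{rpca} can lack a minimizer on an open set of inputs.

\section{Geometric formulation}\label{formulation}

\subsection{Cones over $\sigma_r$}
As in \cite[\S2.1]{GHIL}, write
\begin{equation}\label{joins}
\cR^0[r,s]=\bigcup_{|S|\le s}\big(\sigma_r+\BC^S\big),\qquad
\cR[r,s]=\bigcup_{|S|\le s}\overline{\sigma_r+\BC^S}.
\end{equation}
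The variety $\overline{\sigma_r+\BC^S}$ is the join of $\sigma_r$ with $\BC^S$, that is, the cone over $\sigma_r$ with vertex $\BC^S$. In particular $\dim\cR[r,s]\le r(m+n-r)+s$.

We will often use that changing $c$ entries of a matrix changes its rigidity by at most $c$.

\subsection{Limits from tangent cones}
Let $1\le\rho\le r$. Write matrices in block form with a $\rho\times\rho$ block $X$ in the upper left corner, and define
\[
W_\rho=\left\{\begin{pmatrix}X&B\\ C&D\end{pmatrix}\ \middle|\ \rank D=r-\rho\right\}.
\]
This is a smooth irreducible locally closed variety. Its closure is the tangent cone to $\sigma_r$ at the matrix $I_\rho\oplus0$ (see \cite[Lecture 20]{Har}, and \cite[\S5.4]{GHIL} for $\rho=1$). Since $I_\rho\oplus 0$ has only $\rho$ nonzero entries, this tangent cone lies in $\cR[r,\rho]$. We record an explicit curve, which also covers the real case.

\begin{lemma}\label{limitlem}
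Every $A\in W_\rho$ is the limit as $t\to0$ of matrices $A(t)$ with $\Rig_r(A(t))\le\rho$. If $A$ is real, the same holds over $\BR$.
\end{lemma}

\begin{proof}
For small $t\neq0$ put
\[
A(t)=\begin{pmatrix}X&B\\ C&D+tC(I+tX)^{-1}B\end{pmatrix}.
\]
Then $A(t)\to A$. Add $t^{-1}$ to the first $\rho$ diagonal entries of $A(t)$. The upper left block becomes $t^{-1}(I+tX)$, which is invertible, and its Schur complement is $D$. So the new matrix has rank $\rho+\rank D=r$.
\end{proof}

\section{Bounding rigidity by border rigidity}\label{uppersect}

\subsection{Restoring rows and columns}
The next lemma is a variant of Valiant's proof that $\Rig_r(A)\le k\ell$. It holds over any field $\BF$.

\begin{lemma}\label{filllem}
If deleting $i$ rows and $j$ columns from $A$ leaves a matrix of rank at most $r$, then
\[
\Rig_r(A)\le k\ell-(k-i)_+(\ell-j)_+\le i\ell+jk.
\]
\end{lemma}

\begin{proof}
An $r$-dimensional subspace of $\BF^p$ projects isomorphically onto some set of $r$ coordinates. Hence any vector of $\BF^p$ can be moved into it by changing at most $p-r$ coordinates.

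Suppose first that $i\le k$ and $j\le\ell$. The rows of the remaining submatrix lie in an $r$-dimensional subspace of $\BF^{n-j}$. Put back the $i$ deleted rows, changing at most $\ell-j$ entries of each so that it lies in this subspace. The result is an $m\times(n-j)$ matrix of rank at most $r$. In the same way, put back the $j$ deleted columns, changing at most $k$ entries of each. The total number of changes is at most $i(\ell-j)+jk=k\ell-(k-i)(\ell-j)$.

The case $(i,j)=(k,0)$ applies to every matrix and gives $\Rig_r(A)\le k\ell$. This is the assertion when $i>k$ or $j>\ell$.
\end{proof}

\begin{proposition}\label{upper1}
If $\bRig_r(A)\le b$, then $\Rig_r(A)\le g(b)$.
\end{proposition}

\begin{proof}
By \eqref{joins}, $A\in\overline{\sigma_r+\BC^S}$ for some $S$ with $|S|\le b$. Given $i+j=b$, cover $S$ by at most $i$ rows and at most $j$ columns. The complementary submatrix has rank at most $r$ at every point of $\sigma_r+\BC^S$, and hence at $A$. Apply Lemma \ref{filllem} and choose the best pair $(i,j)$.
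\end{proof}

\subsection{Divergent entries}
It is enough to cover those entries of $S$ that diverge as one approaches $A$. The rank condition forces such entries to cluster.

\begin{proposition}\label{upper2}
Let $m=n$ and $r,b\ge1$. If $\bRig_r(A)\le b$, then $\Rig_r(A)\le b+2k\sqrt{rb}$.
\end{proposition}

\begin{proof}
Write $A=\lim_\nu(L_\nu+E_\nu)$ with $L_\nu\in\sigma_r$, $E_\nu\in\BC^S$ and $|S|\le b$. After passing to a subsequence, each entry of $L_\nu$ either converges or tends to infinity in modulus. Call a position of the second kind a \emph{pole}. Outside $S$ the entries of $L_\nu$ converge to those of $A$, so there are at most $b$ poles.

We claim that every set $J$ of columns has a subset $J'$ with $|J'|\le r$ such that each row with a pole in $J$ has a pole in $J'$. We use the maximal volume principle (see e.g.\ \cite{GT}). Let $q\le r$ be the rank of the columns $J$ of $L_\nu$. Among their $q\times q$ minors choose one of largest modulus, and let $J'_\nu$ be its set of columns. By Cramer's rule, each column in $J$ is a combination of the columns in $J'_\nu$ with coefficients of modulus at most $1$. Some set $J'$ equals $J'_\nu$ for infinitely many $\nu$. If a row has no pole in $J'$, then its entries in $J$ are bounded along these $\nu$, so it has no pole in $J$. This proves the claim.

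Put $\theta=\sqrt{rb}$. As long as more than $\theta$ rows have a pole in the remaining columns, the claim provides a remaining column with more than $\theta/r$ poles, and we delete it. This happens at most $b/(\theta/r)=\theta$ times. Then delete the at most $\theta$ rows that still have a pole.

The surviving submatrix of $L_\nu$ converges to a matrix of rank at most $r$, which differs from the corresponding submatrix of $A$ in at most $b$ entries. Change these entries of $A$. By Lemma \ref{filllem}, at most $2\theta k$ further changes bring the rank down to $r$.
\end{proof}

\section{Varieties of matrices}\label{varsect}

For a matrix $L$, a set $I$ of rows and a set $J$ of columns, define
\[
N(L;I,J)=\ker (L_{IJ})^T\ot\ker L_{IJ}\ \subset\ \BC^m\ot\BC^n,
\]
where vectors indexed by $I$ or $J$ are extended by zeros. When $I$ and $J$ consist of all rows and all columns, we write $N(L)$.

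All our lower bounds come from Proposition \ref{keyprop}. Informally, if a general $A\in W$ has $r$-rigidity $s$, and $L$ is a matrix of rank $r$ obtained from it by $s$ changes, then
\[
s\ge\dim\cZ-\dim(\cZ\cap N^*_AW)
\]
for every sum $\cZ$ of spaces $N(L;I,J)$. Taking $\cZ=N(L)$ shows that $s$ can fall below $k\ell$ only if the kernels of $L$ are in special position relative to $N^*_AW$. In both applications, this special position imposes further conditions on $L$, and these must be paid for by changing entries.

\subsection{The tangent cones}

\begin{proposition}\label{tcprop}
Let $1\le\rho\le r$. A general $A\in W_\rho$ has $\Rig_r(A)=g(\rho)$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{limitlem} and Proposition \ref{upper1}.

The variety $W_\rho$ is not contained in $\sigma_r$: take $X=I$, and choose $B,C$ so that $CB$ has rank one and $D-CB$ has rank $r-\rho+1$. So Proposition \ref{keyprop} applies. Let $s$ and $\Gamma$ be as it provides, and fix $(A,L)\in\Gamma$.

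Let $J$ be the set of the last $n-\rho$ columns, and let $H\subset\BC^n$ be the space of vectors supported on $J$. By \S\ref{standard},
\[
N^*_AW_\rho=P_0\ot Q_0,\qquad P_0=\ker D^T,\quad Q_0=\ker D,
\]
with vectors extended by zeros. Thus $\dim P_0=k$ and $Q_0\subset H$.

Put $P=\ker L^T$ and $Q=\ker L$. Since $\rank L=r$, these have dimensions $k$ and $\ell$. Put $Q_1=Q\cap H$ and write $\dim Q_1=\ell-j$. As $H$ has codimension $\rho$, we have $0\le j\le\min\{\rho,\ell\}$. Let $i=\rho-j$.

The submatrix of $L$ formed by the columns $J$ has kernel $Q_1$, so its rank is $(n-\rho)-(\ell-j)=r-i$. Its left kernel $P_1$ therefore has dimension $k+i$, and it contains $P$. Take
\[
\cZ=N(L)+N(L;\{1,\dots,m\},J)=P\ot Q+P_1\ot Q_1 .
\]
The two summands meet in $P\ot Q_1$, so $\dim\cZ=k\ell+i(\ell-j)$. On the other hand $\cZ\subset\BC^m\ot Q$, so
\[
\cZ\cap(P_0\ot Q_0)\subset P_0\ot(Q\cap Q_0)\subset P_0\ot Q_1,
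\]
and the last space has dimension $k(\ell-j)$. By \eqref{keyineq},
\[
s\ \ge\ k\ell+i(\ell-j)-k(\ell-j)\ =\ k\ell-(k-i)(\ell-j).
\]
Since $\ell-j\ge0$ and $i+j=\rho$, the right side is at least $g(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exactthm} and Corollary \ref{maxcor}]
Proposition \ref{upper1} gives $G(b)\le g(b)$. For $b=0$ both sides vanish. For $1\le b\le r$, a general point of $W_b$ gives equality, by Lemma \ref{limitlem} and Proposition \ref{tcprop}.

The corollary follows because $G$ is nondecreasing, and $g(b)=k\ell$ exactly when $b\ge k+\ell-1$.
\end{proof}

\begin{remark}
Writing $D$ as a product of two matrices shows that rational points are Zariski dense in $W_\rho$. So the extremal matrices can be taken rational, and after scaling, integral.
\end{remark}

\subsection{Repeated blocks}

\begin{proof}[Proof of Theorem \ref{orderthm}]
Here $k=\ell=n-r$. Proposition \ref{upper1} gives $G(b)\le\min\{kb,k^2\}$. If $b\le k^2$, then $b\le k\sqrt{rb}$, and Proposition \ref{upper2} gives $G(b)\le3k\sqrt{rb}$. If $b>k^2$, then $G(b)\le k^2\le k\sqrt{rb}$. This proves the upper bound.

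For the lower bound, suppose first that $b\le r$ or $k\le r$. Then $\rho=\min\{b,k\}$ satisfies $\mu\le\rho\le r$, and Theorem \ref{exactthm} gives
\[
G(b)\ge G(\rho)=\rho k-\lfloor\rho^2/4\rfloor\ge\tfrac34k\rho\ge\tfrac34k\mu .
\]

Now suppose that $b>r$ and $k>r$. Put
\[
x=\Big\lfloor\min\Big\{\sqrt{b/r},\ \frac n{2r}\Big\}\Big\rfloor\ge1,\qquad n_0=\lfloor n/x\rfloor\ge2r .
\]
Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we have $rx\ge\frac12\min\{\sqrt{rb},n/2\}\ge\mu/4$ and $xn_0\ge n/2$. By Theorem \ref{exactthm} there is an $n_0\times n_0$ matrix $A_0$ with $\bRig_r(A_0)\le r$ and
\[
\Rig_r(A_0)=r(n_0-r)-\lfloor r^2/4\rfloor\ge\tfrac34r(n_0-r)\ge\tfrac38rn_0 .
\]

Let $A$ be the $x\times x$ array of copies of $A_0$, padded with zeros to size $n\times n$. This operation preserves rank and multiplies the number of nonzero entries by $x^2$. Applying it to approximations of $A_0$ gives $\bRig_r(A)\le x^2r\le b$. To reduce the rank of $A$ to $r$, one must reduce the rank of each of the $x^2$ disjoint copies of $A_0$ to at most $r$. Hence
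\[
\Rig_r(A)\ge\tfrac38(rx)(xn_0)\ge\tfrac3{64}\,n\mu\ge\tfrac1{22}\,k\mu. \qedhere
\]
\end{proof}

\subsection{Two vanishing minors}\label{minorsect}
Theorem \ref{exactthm} produces a maximally rigid matrix in $\cR[r,k\ell-1]$ only when $r$ is large. To treat every $r$, we use a family of codimension two. Assume $r\ge1$ and $k,\ell\ge2$.

Let $K=\{2,\dots,r\}$, which is empty if $r=1$. Let $U\subset\Mat_{m\times n}$ be the open set where $A_{KK}$ is invertible. For $A=(a_{pq})\in U$ and $p,q\notin K$, the entries of the Schur complement are
\[
\Sigma_{pq}=a_{pq}-A_{pK}A_{KK}^{-1}A_{Kq}.
\]
The $\Sigma_{pq}$, together with the entries of $A$ whose row or column lies in $K$, are coordinates on $U$ defined over $\BQ$. Changing one coordinate $\Sigma_{pq}$ changes only the entry $a_{pq}$. Differentiating gives
\begin{equation}\label{dsigma}
d\Sigma_{pq}=u_p\ot v_q,\qquad u_p=e_p-(A_{pK}A_{KK}^{-1})^T,\quad v_q=e_q-A_{KK}^{-1}A_{Kq},
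\end{equation}
where $e_p,e_q$ are standard basis vectors and the subtracted vectors are supported on $K$.

Let $\Omega=\{r+1,\dots,m\}\times\{r+1,\dots,n\}$, a set of $k\ell$ positions. For $T\subset\Omega$ define
\[
V_T=\{A\in U\mid \Sigma_{pq}=0\text{ for all }(p,q)\in\Omega\setminus T\}.
\]
This variety is smooth and irreducible of dimension $r(m+n-r)+|T|$, and its rational points are Zariski dense. Deleting the first row and column of a matrix in $V_\emptyset$ leaves a matrix of rank $r-1$. Thus
\begin{equation}\label{inW1}
V_\emptyset\subset W_1 .
\end{equation}
Finally put
\[
T^*=\Omega\setminus\{(r+1,r+1),(r+2,r+2)\},\qquad V=V_{T^*}.
\]
So $V$ is defined in $U$ by the vanishing of two minors of size $r$.

\begin{example}
For $m=n=3$ and $r=1$, the variety $V$ consists of the matrices
\[
\begin{pmatrix}*&*&*\\ *&0&*\\ *&*&0\end{pmatrix}.
\]
\end{example}

\begin{proposition}\label{twominors}
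A general $A\in V$ is maximally $r$-rigid.
\end{proposition}

\begin{proof}
A point of $V$ with $\Sigma_{r+1,r+2}\Sigma_{r+2,r+1}\ne0$ has rank at least $(r-1)+2$, so $V\not\subset\sigma_r$. Let $s$, $S$ and $\Gamma$ be given by Proposition \ref{keyprop}, and suppose that $s<k\ell$.

Let $(A,L)\in\Gamma$. The space $N(L)=\ker L^T\ot\ker L$ has dimension $k\ell$. By \eqref{keyineq} it contains a nonzero element of $N^*_AV$, which by \eqref{dsigma} has the form
\[
Z=c_{r+1}\,u_{r+1}\ot v_{r+1}+c_{r+2}\,u_{r+2}\ot v_{r+2}.
\]
Choose $p\in\{r+1,r+2\}$ with $c_p\ne0$. The vectors $u_{r+1},u_{r+2}$ are linearly independent, and so are $v_{r+1},v_{r+2}$. Hence $u_p$ lies in the column space of $Z$ and $v_p$ lies in its row space. It follows that $u_p^TL=0$ and $Lv_p=0$.

Thus $L$ belongs to the set $Y_p$ of those $L\in\sigma_r$ for which there are nonzero vectors $u$ and $v$, both supported on $K\cup\{p\}$, with $u^TL=0$ and $Lv=0$. Up to scale, each of $u$ and $v$ varies in a projective space of dimension $r-1$. For fixed $u$ and $v$, the possible $L$ form a copy of the variety of $(m-1)\times(n-1)$ matrices of rank at most $r$. Therefore
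\[
\dim Y_p\le2(r-1)+r(m+n-2-r)=mn-k\ell-2 .
\]

The map $(A,L)\mapsto(L,A-L)$ embeds $\Gamma$ in $(Y_{r+1}\cup Y_{r+2})\times\BC^S$, and $\Gamma$ dominates $V$. Hence
\[
mn-2=\dim V\le\dim\Gamma\le mn-k\ell-2+s,
\]
which contradicts $s<k\ell$.
\end{proof}

\subsection{When $\cR^0[r,s]$ is closed}

\begin{proof}[Proof of Theorem \ref{closedthm}]
Assume \eqref{range}. Since $0\le s-1\le k\ell-2$, we may choose $T\subset T^*$ with $|T|=s-1$. Let $\pi:V\to V_T$ be the surjection that sets the coordinates $\Sigma_{pq}$ with $(p,q)\in T^*\setminus T$ equal to zero. It changes at most $k\ell-1-s$ entries of a matrix.

By Proposition \ref{twominors} and Chevalley's theorem, a general $M\in V_T$ equals $\pi(A)$ for some maximally $r$-rigid $A$. For such $M$,
\[
\Rig_r(M)\ge k\ell-(k\ell-1-s)=s+1 .
\]

Now set the coordinates $\Sigma_{pq}$ with $(p,q)\in T$ equal to zero as well. This changes at most $s-1$ entries of $M$ and gives a matrix $M_0\in V_\emptyset$. By \eqref{inW1} and Lemma \ref{limitlem}, $M_0$ is a limit of matrices $M_0(t)$ of $r$-rigidity at most one. The matrices $M_0(t)+(M-M_0)$ have $r$-rigidity at most $s$ and tend to $M$. So $M\in\cR[r,s]\setminus\cR^0[r,s]$.

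Rational points are dense in $V_T$, so $M$ may be chosen rational. Then $M_0$ is rational, and the approximation and its decompositions are real. Multiplying by a common denominator makes $M$ integral.

We have shown that $\cR[r,s]\setminus\cR^0[r,s]$ contains a dense subset of $V_T$, which has dimension $r(m+n-r)+s-1$. The set $\cR^0[r,s]$ is constructible of dimension at most $r(m+n-r)+s$, and its complement in its closure has strictly smaller dimension than it does. The assertions about dimensions follow.

It remains to show that $\cR^0[r,s]$ is closed when \eqref{range} fails. If $r=0$ it is a finite union of linear spaces. If $s=0$ it is the set of matrices of rank at most $r$. If $s\ge k\ell$ it is the whole space, by Lemma \ref{filllem}.

In the remaining case we may assume, after transposing, that $r=m-1$ and $m\le n$. We claim that $\Rig_r(A)\le s$ if and only if $u^TA$ has at most $s$ nonzero entries for some unit vector $u$. If $A-E$ has rank less than $m$, take $u$ in its left kernel. Then $u^TA=u^TE$ has no more nonzero entries than $E$. Conversely, given $u$, choose $p$ with $u_p\ne0$. One change in row $p$ for each nonzero entry of $u^TA$ puts $u$ in the left kernel. This proves the claim. The condition is closed in the pair $(A,u)$ and the unit sphere is compact, so $\cR^0[m-1,s]$ is closed.
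\end{proof}

\begin{proof}[Proof of Corollary \ref{rpcacor}]
The distance to a nonempty closed set is always attained. In the range \eqref{range}, take the matrix $M$ of Theorem \ref{closedthm}. The infimum in \eqref{rpca} is zero and is not attained. Along a minimizing sequence $L+E\to M$. If either component had a bounded subsequence, both would converge along a further subsequence. The rank and sparsity conditions are closed, so the limits would show $\Rig_r(M)\le s$, a contradiction.
\end{proof}

\section{Geometry}\label{geomsect}

\subsection{Standard facts}\label{standard}
We use the following.
\begin{enumerate}
\item The matrices of a fixed size and of rank exactly $q$ form a smooth irreducible variety, whose conormal space at $X$ is $\ker X^T\ot\ker X$ \cite[Lecture 14]{Har}.
\item (Chevalley) The image of a morphism of varieties is constructible. A dense constructible subset of an irreducible variety contains a dense open subset.
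\item (Generic smoothness) If $f:\Gamma\to W$ is a dominant morphism of irreducible complex varieties, then $df$ is surjective on a dense open subset of $\Gamma$ \cite[Lemma III.10.5]{Hts}.
\end{enumerate}

\subsection{The rigidity of a general point of a variety}
Terracini's lemma computes the tangent space to a join at a general point (see \cite[\S5.1]{GHIL}). We need a version along a subvariety $W$ that lies in $\sigma_r+\BC^S$ before the closure is taken. The distinction matters. The varieties of \S\ref{varsect} do lie in joins with small $S$, but along the curves that approach them the low-rank part diverges.

\begin{proposition}\label{keyprop}
Let $W\subset\Mat_{m\times n}$ be a smooth irreducible locally closed variety that is not contained in $\sigma_r$. Then $\Rig_r$ has a constant value $s\ge1$ on a dense open subset of $W$. Moreover there are a set $S$ of $s$ positions and an irreducible variety
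\[
\Gamma\subset\{(A,L)\in W\times\sigma_r\mid A-L\in\BC^S\}
\]
dominating $W$, with the following property. For every $(A,L)\in\Gamma$ we have $\rank L=r$, and every sum $\cZ$ of spaces of the form $N(L;I,J)$ satisfies
\begin{equation}\label{keyineq}
s\ \ge\ \dim\cZ-\dim(\cZ\cap N^*_AW).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{joins} and Chevalley's theorem, the finitely many level sets of $\Rig_r$ on $W$ are constructible. One of them, say with value $s$, contains a dense open subset $W'$ of $W$. Since $W\cap\sigma_r$ is a proper closed subset of $W$, we have $s\ge1$.

The set $W'$ is covered by the projections of the finitely many varieties
\[
\{(A,L)\in W'\times\sigma_r\mid A-L\in\BC^S\},\qquad |S|=s.
\]
So some irreducible component of one of them dominates $W$. Let $\Gamma$ be a dense open subset of this component such that $\Gamma$ is smooth, the differential of $\Gamma\to W$ is everywhere surjective, and the rank of every submatrix $L_{IJ}$ is constant on $\Gamma$.

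Let $(A,L)\in\Gamma$. Since $\Rig_r(A)=s$, the matrices $A$ and $L$ differ in exactly $s\ge 1$ entries. If $\rank L<r$, then resetting one of these entries of $L$ to its value in $A$ gives a matrix of rank at most $r$ that differs from $A$ in $s-1$ entries. This is impossible, so $\rank L=r$.

Let $(\dot A,\dot L)$ be a tangent vector to $\Gamma$ at $(A,L)$. Then $\dot A-\dot L\in\BC^S$. Since the rank of $L_{IJ}$ is constant on $\Gamma$, fact (1) of \S\ref{standard} shows that $N(L;I,J)$ annihilates $\dot L$. Hence so does $\cZ$.

Let $\cZ_S\subset\cZ$ be the subspace of matrices that vanish at the positions of $S$. It has dimension at least $\dim\cZ-s$. For $Z\in\cZ_S$,
\[
\langle Z,\dot A\rangle=\langle Z,\dot L\rangle+\langle Z,\dot A-\dot L\rangle=0 .
\]
Every vector of $T_AW$ occurs as some $\dot A$. Therefore $\cZ_S\subset\cZ\cap N^*_AW$, which proves \eqref{keyineq}.
\end{proof}

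\end{document}
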